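\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}
\def\Lm{\Lambda}\def\ga{\gamma}\def\tM{\widetilde{M}}\def\hi{\hat{i}}

\title{A second order resonance relation and multiplicity of closed geodesics
on bumpy Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\it We prove a second order companion of the resonance identity for bumpy Finsler
metrics with finitely many prime closed geodesics. Its topological term is the number
of closed geodesics in Katok's examples. As an application, a bumpy Finsler metric on a
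closed $n$-manifold with finite fundamental group has at least $2[\frac{n+1}{2}]$ prime
closed geodesics, provided that its contractible closed geodesics have mean index at
least $1$. This is the bound conjectured by Anosov, and it is sharp on $S^n$ and
$\R P^n$. The threshold is independent of the dimension, and no value of the Morse index
is excluded. In particular the bound holds if the flag curvature satisfies $K\ge1$ and no
contractible closed geodesic is shorter than $\pi/(n-1)$, or if $\mathrm{Ric}\ge n-1$ and
none is shorter than $\pi$.}
\end{abstract}

\section{Introduction}

This paper deals with the least number of closed geodesics on a closed connected Finsler
manifold $(M,F)$ of dimension $n\ge2$ with finite fundamental group. The resonance identity
compares the poles at $t=-1$ of the Morse series and the Poincar\'e series of the free loop
space. Our observation is that the constant terms can be compared as well, and that they count
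closed geodesics.

For a closed geodesic $c:S^1=\R/\Z\to M$ put $c^m(t)=c(mt)$. We call $c$ {\it prime} if it is not
an iterate of a shorter closed geodesic. Prime closed geodesics are {\it distinct} if they do not
differ by a translation of the parameter. We write $i(c)$ for the Morse index and
$\hi(c)=\lim_{m\to\infty}i(c^m)/m$ for the mean index. The metric is {\it bumpy} if all closed
geodesics, iterates included, are non-degenerate.

Katok \cite{Kat} found bumpy irreversible metrics on $S^n$ with exactly $2[\frac{n+1}{2}]$ prime
closed geodesics (see also \cite{Zil}). They descend to $\R P^n$ and to lens spaces with the same
count. Anosov \cite{Ano} conjectured that no Finsler metric on $S^n$ has fewer. The Riemannian
situation is different: there are always infinitely many closed geodesics when the fundamental
group is finite, by the recent papers \cite{OAI}, \cite{CDZ} and \cite{YWang}.

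Bangert and Long \cite{BL} proved Anosov's conjecture for $n=2$. For bumpy metrics in higher
dimensions, two closed geodesics were obtained on spheres in \cite{DL} and \cite{Rad10}, and on all
simply connected closed manifolds in \cite{DLW1}. Liu and Xiao \cite{LX}, whose paper is our
starting point, found two non-contractible ones on $\R P^n$ by combining a resonance identity with
the distribution modulo one of the rotation angles.

The full bound has been reached under further hypotheses. Wang \cite{Wang} proved it for bumpy
spheres with reversibility $\lambda$ and flag curvature $(\frac{\lambda}{1+\lambda})^2<K\le1$. Duan,
Long and Wang \cite{DLW2} proved it for bumpy spheres whose prime closed geodesics all satisfy
$i(c)\ge1$ ($n$ even) or $i(c)\ge2$ ($n$ odd). They also treated other simply connected manifolds.
For related results on space forms and Reeb flows see \cite{GGM}, \cite{Liu} and \cite{AM}. The
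method of \cite{Wang} and \cite{DLW2} rests on the common index jump theorem of Long and Zhu
\cite{LZ}, and closed geodesics of low index have to be excluded. We do not use that theorem, and
we allow every index, local minima of the energy included.

To state the results, let $\tM$ be the universal cover of $M$. If there are only finitely many
prime closed geodesics, then (see Lemma \ref{L2.1})
\begin{equation}\label{mono}
H^*(\tM;\Q)\cong\Q[x]/(x^{h+1}),\qquad \deg x=d,\qquad n=dh,
\end{equation}
where $h=1$ if $d$ is odd. Put
\begin{equation}\label{BR}
(B,R)=\begin{cases}
\Big(\dfrac{d+1}{2(d-1)},\ d+1\Big), & d\text{ odd},\\[3mm]
\Big(\dfrac{dh(h+1)}{2d(h+1)-4},\ \dfrac{dh(h+1)}{2}\Big), & d\text{ even}.
\end{cases}
\end{equation}
Thus $R=2[\frac{n+1}{2}]$ when $h=1$.

For a prime closed geodesic $c$, let $p=p(c)$ be the order of its class in $\pi_1(M)$, and let
$\ga_c=c^{p}$ be its first contractible iterate. Let $o:\pi_1(M)\to\{\pm1\}$ be the orientation
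character. Define
$$V(c)=\{k\in\N\mid(-1)^{i(c^{pk})-i(c)}=o([c])\},\qquad \sigma(c)=(-1)^{i(\ga_c)-n+1}.$$
By Lemma \ref{L3.1}, the set $V(c)$ is $\N$, the set of odd numbers, or empty. Accordingly we
set $w(c)=1$, $\frac12$ or $0$.

\begin{theorem}\label{T1}
Let $(M,F)$ be a closed bumpy Finsler manifold with finite fundamental group and with only finitely
many distinct prime closed geodesics $c_1,\dots,c_r$. Suppose that $M$ is simply connected or that
$h=1$ in \eqref{mono}. Then every $\hi(\ga_{c_j})$ is positive,
\begin{equation}\label{first}
\sum_{j=1}^r\frac{\sigma(c_j)\,w(c_j)}{\hi(\ga_{c_j})}=B,
\end{equation}
and
\begin{equation}\label{second}
\Big|\sum_{w(c_j)=1}\sigma(c_j)-R\,\Big|\ \le\sum_{\sigma(c_j)=-1}\frac{2w(c_j)}{\hi(\ga_{c_j})}.
\end{equation}
\end{theorem}

For simply connected $M$, \eqref{first} is Rademacher's resonance identity \cite{Rad89}. The relation
\eqref{second} is the next term of the same expansion. It leads to our main result.

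\begin{theorem}\label{T2}
Let $(M,F)$ be a closed bumpy Finsler manifold of dimension $n\ge2$ with finite fundamental group.

{\rm(i)} Suppose that
\begin{equation}\label{hyp}
\hi(\ga)\ge1\quad\text{for every contractible closed geodesic $\ga$ with }i(\ga)\equiv n\!\!\pmod 2.
\end{equation}
Then there are at least $2[\frac{n+1}{2}]$ distinct prime closed geodesics. If $M$ is simply connected
and satisfies \eqref{mono}, there are at least $R$.

{\rm(ii)} If $0<\mu\le1$ and every contractible closed geodesic has mean index at least $\mu$, then both
bounds of {\rm(i)} hold after multiplication by $\mu$.
\end{theorem}

For comparison, a great circle of the round $S^n$ has mean index $2(n-1)$. A lower curvature bound
turns \eqref{hyp} into a mild condition on lengths.

\begin{corollary}\label{C1}
Let $(M,F)$ be a closed bumpy Finsler $n$-manifold whose contractible closed geodesics all have length
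at least $L$. There are at least $2[\frac{n+1}{2}]$ distinct prime closed geodesics in each of the
following cases:

{\rm(a)} $K\ge1$ and $L\ge\pi/(n-1)$;\qquad {\rm(b)} $\mathrm{Ric}\ge n-1$ and $L\ge\pi$.
\end{corollary}

Under the pinching condition of \cite{Wang}, Rademacher's length estimate \cite{Rad04} gives $L>\pi$
once the metric is scaled so that $\min K=1$. Hence (a) contains Wang's theorem with a factor $n-1$ to
spare, and (b) replaces the flag curvature by the Ricci curvature. Neither case involves the
reversibility or an upper curvature bound.

We can also describe the case of equality.

\begin{theorem}\label{T3}
In Theorem \ref{T2}{\rm(i)}, suppose that $\tM$ is a rational homology sphere, that the inequality in
\eqref{hyp} is strict, and that there are exactly $2[\frac{n+1}{2}]$ prime closed geodesics. Then every
closed geodesic on $\tM$ has index $\equiv n-1\pmod2$, the energy on $\Lm\tM$ is rationally
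$S^1$-equivariantly perfect relative to the constant loops, and the class of each prime closed geodesic
generates $\pi_1(M)$. In particular, on $\R P^n$ all prime closed geodesics are non-contractible.
\end{theorem}

The same argument applies to closed characteristics. Earlier results under conditions on the
Conley--Zehnder index are in \cite{GK}, \cite{DLLW} and \cite{GGM}; conditions on the mean index are
also studied in \cite{FZ}.

\begin{theorem}\label{T4}
Let $\Sigma\subset\R^{2n}$, $n\ge2$, be a smooth compact non-degenerate star-shaped hypersurface. Suppose
that all closed characteristics have positive mean index, and that those of Conley--Zehnder index
$\equiv n\pmod2$ have mean index at least $1$. Then $\Sigma$ carries at least $n$ geometrically distinct
closed characteristics.
\end{theorem}

\begin{remark}
We do not prove Anosov's conjecture in full, since we cannot remove bumpiness or \eqref{hyp}.
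Theorem \ref{T2} shows that a bumpy counterexample must have a contractible closed geodesic of index
$\equiv n\pmod2$ and of mean index less than $1$. Condition \eqref{hyp} is of a different kind from the
index conditions of \cite{DLW2}, and Theorem \ref{T2} does not contain the results of that paper. Apart
from Theorem \ref{T3}, we do not determine the free homotopy classes of the closed geodesics found.
\end{remark}

Section 2 sets up the Morse relations on the universal cover, keeping track of the deck transformations.
Section 3 expands the contribution of one closed geodesic to the Morse series. Section 4 compares the
expansions and proves Theorem \ref{T1}. The multiplicity results are proved in Section 5.

Throughout, $\N=\{1,2,\dots\}$, $[a]$ is the integer part of a real number $a$, and $\{a\}=a-[a]$. Homology
has rational coefficients.

\section{Morse theory of contractible closed geodesics}

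In this section and the next, $(M,F)$ is closed and bumpy, $\Gamma=\pi_1(M)$ is finite, and $c_1,\dots,c_r$
are all the prime closed geodesics. For each prime $c$, the lifts of $\ga_c$ form one $\Gamma$-orbit of
$|\Gamma|/p(c)$ distinct prime closed geodesics of $\tM$. Every prime closed geodesic of $\tM$ arises in this
way, and lifting preserves index and nullity.

Let $\Lm=\Lm\tM$ be the space of $H^1$ loops and $\Lm^0$ the subspace of constant loops. The energy
$E(\ga)=\frac12\int_0^1F(\ga,\dot\ga)^2dt$ is invariant under $\Gamma\times S^1$, and $\Gamma$ acts on
$$\mathcal H_*=H_*^{S^1}(\Lm,\Lm^0)\cong H_*(\Lm/S^1,\Lm^0).$$
For the Morse theory of $E$ in the Finsler case we refer to \cite{Rad92} and \cite{BL}. The first two lemmas
are known.

\begin{lemma}\label{L2.1}
Every closed geodesic has positive mean index, and \eqref{mono} holds.
\end{lemma}

\begin{proof}
By Bott's formula \cite{Bott}, all iterates of a closed geodesic of mean index zero have index zero. So there
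are only finitely many critical circles of index one in $\Lm$. Each critical circle of index zero creates a
new component of a sublevel set, and components can be joined only at critical circles of index one, at most
one junction for each. Since $\Lm$ is connected, there are finitely many critical circles of index zero.
Therefore no mean index vanishes.

As $|i(\ga^k)-k\hi(\ga)|\le n-1$, the number of critical circles of index $q$ is now bounded independently of
$q$. Hence the Betti numbers of $\Lm$ are bounded. The theorem of Vigu\'e-Poirrier and Sullivan \cite{VS} then
gives \eqref{mono}.
\end{proof}

\begin{lemma}[\cite{Hin}, \cite{Rad89}]\label{L2.2}
Let $D=d-1$ if $d$ is odd and $D=d(h+1)-2$ if $d$ is even. Then
\begin{equation}\label{Pser}
P(t):=\sum_q\dim\mathcal H_q\;t^q=\Big(\sum_{l=1}^h t^{ld-1}\Big)\Big(\frac1{1-t^2}+\frac{t^D}{1-t^D}\Big).
\end{equation}
In particular, only degrees $\equiv n-1\pmod2$ occur in $P$.
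\end{lemma}

The number of closed geodesics of a Katok metric can be read off from this series.

\begin{lemma}\label{L2.3}
As $s\to0^+$, we have $P(e^{-s})=B/s-R/2+O(s)$.
\end{lemma}

\begin{proof}
At $t=e^{-s}$ the second factor of \eqref{Pser} is
$$\Big(\frac1{2s}+\frac12\Big)+\Big(\frac1{Ds}-\frac12\Big)+O(s)=\frac{D+2}{2Ds}+O(s).$$
The first factor is $1-Ds+O(s^2)$ if $d$ is odd, and $h-\frac{hD}{2}s+O(s^2)$ if $d$ is even. The products
have the coefficients given in \eqref{BR}.
\end{proof}

For a $\Q[\Gamma]$-module $W$ put $W^o=\{v\in W\mid gv=o(g)v\text{ for all }g\in\Gamma\}$. The functor
$W\mapsto W^o$ is exact.

\begin{lemma}\label{L2.4}
If $\Gamma$ is trivial or $h=1$, then $\mathcal H_*^o=\mathcal H_*$.
\end{lemma}

\begin{proof}
Let $h=1$ and $g\in\Gamma\setminus\{e\}$. The deck transformation $g$ has degree $o(g)$ and no fixed point, so
$o(g)=(-1)^{n+1}$ by the Lefschetz theorem. Choose a smooth map $f:\tM\to S^n$ of degree one. It is a rational
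equivalence of simply connected spaces, and hence induces an isomorphism of $\mathcal H_*$ onto
$H^{S^1}_*(\Lm S^n,\Lm^0S^n)$. By Hopf's theorem, $f\circ g$ is homotopic to $f$ if $n$ is odd, and to
$a\circ f$ if $n$ is even, where $a$ is the antipodal map. This settles the odd case. For even $n$ it remains to
show that $H^{S^1}_*(\Lm S^n,\Lm^0S^n)$ has no non-zero $a$-invariant element.

Use the round metric. The critical manifolds of positive energy are non-degenerate. The $k$-th one consists of
the $k$-fold great circles and has the odd index $(2k-1)(n-1)$. The stabilizer in $\{1,a\}\times S^1$ of any of
its points is cyclic of order $2k$. A generator has no non-zero fixed vector in the negative space, because a
projective line in the round $\R P^n$ has index zero. An orthogonal map of an odd-dimensional space without
non-zero fixed vectors reverses orientation. So each negative disc, divided by the stabilizer, has zero rational
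homology relative to its boundary. The $a$-invariant homology of each critical level therefore vanishes. Exact
sequences and passage to the direct limit finish the proof.
\end{proof}

\begin{proposition}\label{P2.1}
Assume that $\Gamma$ is trivial or $h=1$, and let
$$\mathcal M(t)=\sum_{j=1}^r\ \sum_{k\in V(c_j)}t^{\,i(\ga_{c_j}^k)}.$$
There is a series $Q(t)$ with non-negative coefficients such that
\begin{equation}\label{morse}
\mathcal M(t)=P(t)+(1+t)Q(t).
\end{equation}
\end{proposition}

\begin{proof}
The non-constant critical $(\Gamma\times S^1)$-orbits correspond to the pairs $(c,k)$, with $c$ prime on $M$ and
$k\in\N$. Put $p=p(c)$. The stabilizer of a lift of $c^{pk}$ is a cyclic group $Z$ of order $pk$. It has a
generator $T$ which shifts the parameter by $1/(pk)$ and whose $\Gamma$-component is conjugate to $[c]^{\pm1}$.

Let $U$ be a $Z$-invariant negative space of the index form, and let $\mathrm{or}(U)$ be its orientation line.
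By the local description of a non-degenerate critical orbit (\cite[Satz 6.11]{Rad92}, \cite{BL}), which is natural
with respect to isometries, the orbit contributes the $\Gamma$-module
$$\Q[\Gamma]\otimes_{\Q[Z]}\mathrm{or}(U)$$
in degree $i(c^{pk})$, and nothing in other degrees. By Frobenius reciprocity, its $o$-part has dimension one if
$\det(T|_U)=o([c])$ and is zero otherwise.

The $T$-invariant vector fields are the iterates of vector fields along $c$. On them the index form is a positive
multiple of that of $c$, so $\dim U^T=i(c)$. As $T$ has finite order,
$$\det(T|_U)=(-1)^{\dim U-\dim U^T}=(-1)^{i(c^{pk})-i(c)}.$$
Thus $\mathcal M(t)$ is the Poincar\'e series of the $o$-parts of all critical modules. Its coefficients are finite
by Lemma \ref{L2.1}. Now take $o$-parts in the exact sequences of the energy filtration. The usual proof of the Morse
inequalities and Lemma \ref{L2.4} give \eqref{morse}.
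\end{proof}

\section{Index iteration and the series of one closed geodesic}

\begin{lemma}\label{L3.1}
The set $V(c)$ is $\N$, the set of odd numbers, or empty. For $k\in V(c)$ we have
$i(\ga_c^k)\equiv i(\ga_c)\pmod2$.
\end{lemma}

\begin{proof}
Bott's formula reads $i(c^m)=\sum_{z^m=1}I_c(z)$ with $I_c(z)=I_c(\bar z)$, whether or not $c$ is orientable. So the
parity of $i(c^m)$ depends only on that of $m$. If $p(c)$ is even, the parity of $i(\ga_c^k)$ is independent of $k$,
and $V(c)$ is $\N$ or empty. If $p(c)$ is odd, then $o([c])=1$ and $i(\ga_c)\equiv i(c)$. In this case $V(c)$ contains
all odd numbers, and either all even numbers or none. The congruence follows from the definition of $V(c)$.
\end{proof}

The following is Long's precise iteration formula \cite[Theorem 8.3.1 and Chapter 12]{Long} in the case where all
iterates are non-degenerate; compare \cite[Section 3]{LX}.

\begin{lemma}\label{L3.2}
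Let $\ga$ be an orientable closed geodesic all of whose iterates are non-degenerate. There are irrational numbers
$\theta_1,\dots,\theta_\ell$, with $0\le\ell\le n-1$, such that
$$i(\ga^k)=k\,\hi(\ga)+\sum_{l=1}^{\ell}\big(1-2\{k\theta_l\}\big),\qquad k\in\N.$$
The Conley--Zehnder indices of a symplectic path with non-degenerate iterates satisfy a formula of the same form.
\end{lemma}

This applies to each $\ga_c$, because a contractible loop is orientable. The error term in Lemma \ref{L3.2} is bounded,
and this is all that the resonance identity uses. It also has mean zero, which determines one more term of the
expansion.

\begin{lemma}\label{L3.3}
Let $\rho>0$ and $i_k=k\rho+\sum_{l=1}^\ell(1-2\{k\theta_l\})$ with all $\theta_l$ irrational. As $s\to0^+$,
$$\sum_{k\in\N}e^{-si_k}=\frac1{\rho s}-\frac12+o(1),\qquad
\sum_{k\ \mathrm{odd}}e^{-si_k}=\frac1{2\rho s}+o(1).$$
\end{lemma}

\begin{proof}
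Let $V$ be $\N$ or the set of odd numbers, and put $\Delta_k=i_k-k\rho$. Since $\Delta_k$ is bounded,
$e^{-s\Delta_k}=1-s\Delta_k+O(s^2)$ uniformly in $k$. Hence
\begin{equation}\label{expand}
\sum_{k\in V}e^{-si_k}=\sum_{k\in V}e^{-sk\rho}-s\sum_{k\in V}\Delta_ke^{-sk\rho}+O(s).
\end{equation}
By Weyl's theorem, each sequence $(k\theta_l)_{k\in V}$ is uniformly distributed modulo one. The theorem is applied to
one angle at a time, so rational relations among the angles play no role. It follows that
$S_m=\sum_{k\in V,\,k\le m}\Delta_k$ is $o(m)$. Summation by parts gives
$$s\sum_{k\in V}\Delta_ke^{-sk\rho}=s(1-e^{-s\rho})\sum_{m\ge1}S_me^{-sm\rho}=o(1),$$
because $\sum_m me^{-sm\rho}=O(s^{-2})$.

The first sum on the right of \eqref{expand} is $(e^{s\rho}-1)^{-1}=\frac1{\rho s}-\frac12+O(s)$ if $V=\N$. In the other
case it is $(2\sinh s\rho)^{-1}=\frac1{2\rho s}+O(s)$.
\end{proof}

\section{The second order resonance relation}

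We isolate the argument in a form that also covers closed characteristics. An {\it index datum} consists of an integer
sequence $(i_k)$ as in Lemma \ref{L3.3}, with mean $\rho>0$, and a set $V$ on which $i_k$ has constant parity. The set $V$
is $\N$, in which case the datum has weight $w=1$, or the set of odd numbers, in which case $w=\frac12$.

Fix a parity $\varepsilon\in\Z/2\Z$. A datum is {\it positive} if $i_1\equiv\varepsilon$, and {\it negative} otherwise. For a
finite family of data, let $A^+$ and $A^-$ be the sums of $w/\rho$ over the positive and the negative members respectively.
Let $N^+$ and $N^-$ be the numbers of positive and of negative members of weight $1$.

\begin{proposition}\label{P4.1}
Let $\mathcal M(t)$ be the sum of the series $\sum_{k\in V}t^{i_k}$ over a finite family of index data. Suppose that
$\mathcal M=P+(1+t)Q$, where $P$ and $Q$ are Laurent series with non-negative coefficients. Suppose also that $P$ has only
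degrees $\equiv\varepsilon$, and that $P(e^{-s})=B/s-R/2+o(1)$ as $s\to0^+$. Then
\begin{equation}\label{abs}
A^+-A^-=B,\qquad |N^+-N^--R|\le2A^-.
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of $\mathcal M$ are bounded and dominate those of $P$ and $Q$. So all series converge for $0<t<1$. Write
$\mathcal M=\mathcal M^++\mathcal M^-$ and $Q=Q^++Q^-$, where the superscript $+$ collects the degrees $\equiv\varepsilon$.
Separating parities gives
$$\mathcal M^+-P=Q^++tQ^-,\qquad \mathcal M^-=Q^-+tQ^+.$$
Since $Q^\pm(t)\ge0$, we obtain
\begin{equation}\label{sandwich}
t\,\mathcal M^-(t)\ \le\ \mathcal M^+(t)-P(t)\ \le\ t^{-1}\mathcal M^-(t),\qquad 0<t<1.
\end{equation}
By Lemma \ref{L3.3}, $\mathcal M^\pm(e^{-s})=A^\pm/s-N^\pm/2+o(1)$. At $t=e^{-s}$, therefore, \eqref{sandwich} reads
$$\Big|\,\frac{A^+-A^--B}{s}+\frac{R-N^++N^-}{2}\,\Big|\le A^-+o(1).$$
The coefficient of $1/s$ must vanish. Letting $s\to0^+$ then gives the second assertion.
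\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The mean indices are positive by Lemma \ref{L2.1}. By Lemmas \ref{L3.1} and \ref{L3.2}, each $c_j$ with $w(c_j)\ne0$ defines
an index datum with $i_k=i(\ga_{c_j}^k)$, $\rho=\hi(\ga_{c_j})$ and $V=V(c_j)$. Take $\varepsilon\equiv n-1$, so that the datum
is positive exactly when $\sigma(c_j)=1$. Proposition \ref{P2.1} and Lemmas \ref{L2.2} and \ref{L2.3} verify the hypotheses of
Proposition \ref{P4.1}. The two assertions of \eqref{abs} are \eqref{first} and \eqref{second}.
\end{proof}

\section{Proofs of the multiplicity results}

Negative data cause the error term in \eqref{abs}, but they also add to the number of data. The second effect outweighs the
first as soon as $\rho\ge1$.

\begin{lemma}\label{L5.1}
In Proposition \ref{P4.1}, let $N$ be the number of all data, and let $H^+$ be the number of positive data of weight $\frac12$.
Then
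\begin{equation}\label{count}
N\ \ge\ R+H^++\sum_{\mathrm{negative}}2w\Big(1-\frac1\rho\Big).
\end{equation}
In particular, $N\ge R$ if all negative data have $\rho\ge1$. If all data have $\rho\ge\mu$, where $0<\mu\le1$, then $N\ge\mu R$.
\end{lemma}

\begin{proof}
Let $H^-$ be the number of negative data of weight $\frac12$. By \eqref{abs}, $N^+\ge R+N^--2A^-$. Hence
$$N=N^++N^-+H^++H^-\ \ge\ R+H^++(2N^-+H^-)-2A^-.$$
Since $2N^-+H^-=\sum_{\mathrm{negative}}2w$, this is \eqref{count}.

Now suppose that $\rho\ge\mu$ for all data, so that $w\ge\mu w/\rho$. Then \eqref{count} gives
$$N\ge R-2(1-\mu)A^-.$$
As $B\ge0$, we have $A^+\ge A^-$, and therefore also
$$N\ge\sum w\ge\mu(A^++A^-)\ge2\mu A^-.$$
Multiply these two inequalities by $\mu$ and $1-\mu$ respectively and add them. The result is $N\ge\mu R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that the number $r$ of prime closed geodesics is finite, so that \eqref{mono} holds. In part (i) put $\mu=1$.

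{\bf Case 1:} {\it $\Gamma$ is trivial or $h=1$.} Use the data from the proof of Theorem \ref{T1}. A negative datum comes from a
contractible closed geodesic $\ga_c$ with $i(\ga_c)\equiv n$, so under \eqref{hyp} it has $\rho\ge1$. In part (ii) all data have
$\rho\ge\mu$. Lemma \ref{L5.1} gives $r\ge N\ge\mu R$ in both parts. Finally $R\ge2[\frac{n+1}{2}]$ by \eqref{BR}.

{\bf Case 2:} {\it $\Gamma$ is non-trivial and $h\ge2$.} Here $d$ and $n$ are even. Each $g\ne e$ acts on $x$ by a sign $\eta$,
and its Lefschetz number $1+\eta+\dots+\eta^h$ vanishes. So $\eta=-1$ for all $g\ne e$, and $h$ is odd. Thus $|\Gamma|=2$ and
$h\ge3$. The cover $\tM$ inherits the hypothesis, and by Case 1 it has at least $\mu R$ prime closed geodesics. Hence
$$r\ \ge\ \frac{\mu R}{2}=\mu\,\frac{n(h+1)}{4}\ \ge\ \mu n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The fundamental group is finite by the Finsler version of Myers' theorem \cite{Shen}. Consider a unit speed geodesic segment of
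length $l>\pi$ with a parallel orthonormal normal frame $e_1,\dots,e_{n-1}$. In this frame the index form is
$\int_0^l(|X'|^2-\langle\mathcal RX,X\rangle)\,dt$, where $\mathcal R$ is the curvature operator along the segment.

Restrict it to the span of the fields $\sin(\pi t/l)e_j$. If $K\ge1$, the restriction is negative definite. If
$\mathrm{Ric}\ge n-1$, it has negative trace. Fields supported on segments with disjoint interiors are orthogonal for the index
form. So a closed geodesic $\ga$ of length at least $L$ satisfies $i(\ga^k)\ge(n-1)[kL/l]$ in case (a), and $i(\ga^k)\ge[kL/l]$ in
case (b).

Divide by $k$, let $k\to\infty$, and then let $l\to\pi$. This gives $\hi(\ga)\ge(n-1)L/\pi\ge1$ in case (a), and
$\hi(\ga)\ge L/\pi\ge1$ in case (b). Theorem \ref{T2}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $h=1$ and $r=R$. In \eqref{count} we have $N\le r$, and every term of the last sum is strictly positive. Therefore $N=r$,
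$H^+=0$, and there is no negative datum. So $w(c_j)=1$ and $\sigma(c_j)=1$ for every $j$. By Lemma \ref{L3.1}, all closed geodesics
on $\tM$ have index $\equiv n-1$.

Now apply Proposition \ref{P2.1} and Theorem \ref{T1} to $\tM$ itself. All its prime closed geodesics have $w=1$ and $\sigma=1$. Its
Morse series has degrees of only one parity, so $Q=0$, which is the asserted perfectness. By \eqref{second}, $\tM$ has exactly $R$
prime closed geodesics. Hence
$$\sum_{j=1}^r\frac{|\Gamma|}{p(c_j)}=R=r,$$
and $p(c_j)=|\Gamma|$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume that there are finitely many prime closed characteristics. An iterate $y^k$ of a prime one is {\it good} if its
Conley--Zehnder index has the same parity as that of $y$. This happens for all $k$ or exactly for the odd $k$. By Lemma \ref{L3.2},
the good iterates of each $y$ form an index datum.

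The positive $S^1$-equivariant symplectic homology over $\Q$ of the domain bounded by $\Sigma$ is the homology of a complex generated
by the good orbits and graded by the Conley--Zehnder index. It has dimension one in the degrees $n+1,n+3,\dots$ and vanishes in all
other degrees (see \cite{GG}). Since the mean indices are positive, the complex is bounded below and finite-dimensional in each degree.
Thus $\mathcal M=P+(1+t)Q$, where $Q$ has non-negative coefficients and
$$P(t)=\frac{t^{n+1}}{1-t^2},\qquad P(e^{-s})=\frac1{2s}-\frac n2+O(s).$$
Lemma \ref{L5.1}, with $\varepsilon\equiv n+1$ and $R=n$, gives $N\ge n$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM} M. Abreu, L. Macarini, Multiplicity of closed Reeb orbits on contact manifolds with periodic equivariant symplectic homology, arXiv:2607.01219.
\bibitem{Ano} D. V. Anosov, Geodesics in Finsler geometry, Proc. ICM (Vancouver, 1974), Vol. 2, 293--297.
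\bibitem{BL} V. Bangert, Y. Long, The existence of two closed geodesics on every Finsler 2-sphere, Math. Ann. 346 (2010).
\bibitem{Bott} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory, Comm. Pure Appl. Math. 9 (1956).
\bibitem{CDZ} Z. Chen, S. Deng, H. Zhang, Infinitely many closed geodesics on manifolds with finite fundamental group, arXiv:2612.19995.
\bibitem{DLLW} H. Duan, H. Liu, Y. Long, W. Wang, Non-hyperbolic closed characteristics on non-degenerate star-shaped hypersurfaces in $\R^{2n}$, Acta Math. Sin. (Engl. Ser.) 34 (2018).
\bibitem{DL} H. Duan, Y. Long, Multiple closed geodesics on bumpy Finsler $n$-spheres, J. Differential Equations 233 (2007).
\bibitem{DLW1} H. Duan, Y. Long, W. Wang, Two closed geodesics on compact simply connected bumpy Finsler manifolds, J. Differential Geom. 104 (2016).
\bibitem{DLW2} H. Duan, Y. Long, W. Wang, The enhanced common index jump theorem for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds, Calc. Var. Partial Differential Equations 55 (2016).
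\bibitem{FZ} Z. Fan, Z. Zhao, Multiple closed characteristics on compact star-shaped hypersurfaces under mean index conditions, arXiv:2611.30783.
\bibitem{GG} V. L. Ginzburg, B. Z. G\"urel, Lusternik--Schnirelmann theory and closed Reeb orbits, Math. Z. 295 (2020).
\bibitem{GGM} V. L. Ginzburg, B. Z. G\"urel, L. Macarini, Multiplicity of closed Reeb orbits on prequantization bundles, Israel J. Math. 228 (2018).
\bibitem{GK} J. Gutt, J. Kang, On the minimal number of periodic orbits on some hypersurfaces in $\R^{2n}$, Ann. Inst. Fourier 66 (2016).
\bibitem{Hin} N. Hingston, Equivariant Morse theory and closed geodesics, J. Differential Geom. 19 (1984).
\bibitem{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
\bibitem{Liu} H. Liu, The optimal lower bound estimation of the number of closed geodesics on Finsler compact space form $S^{2n+1}/\Gamma$, arXiv:1712.07000.
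\bibitem{LX} H. Liu, Y. Xiao, Resonance identity and multiplicity of non-contractible closed geodesics on Finsler $\R P^n$, arXiv:1607.02746.
\bibitem{Long} Y. Long, Index Theory for Symplectic Paths with Applications, Progr. Math. 207, Birkh\"auser, 2002.
\bibitem{LZ} Y. Long, C. Zhu, Closed characteristics on compact convex hypersurfaces in $\R^{2n}$, Ann. of Math. 155 (2002).
\bibitem{OAI} OpenAI, Infinitely many closed geodesic images on every Riemannian sphere, preprint, September 2026.
\bibitem{Rad89} H.-B. Rademacher, On the average indices of closed geodesics, J. Differential Geom. 29 (1989).
\bibitem{Rad92} H.-B. Rademacher, Morse-Theorie und geschlossene Geod\"atische, Bonner Math. Schriften 229 (1992).
\bibitem{Rad04} H.-B. Rademacher, A sphere theorem for non-reversible Finsler metrics, Math. Ann. 328 (2004).
\bibitem{Rad10} H.-B. Rademacher, The second closed geodesic on Finsler spheres of dimension $n>2$, Trans. Amer. Math. Soc. 362 (2010).
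\bibitem{Shen} Z. Shen, Lectures on Finsler Geometry, World Scientific, 2001.
\bibitem{VS} M. Vigu\'e-Poirrier, D. Sullivan, The homology theory of the closed geodesic problem, J. Differential Geom. 11 (1976).
\bibitem{Wang} W. Wang, On a conjecture of Anosov, Adv. Math. 230 (2012).
\bibitem{YWang} Y. Wang, A solution to the closed geodesic problem for simply connected manifolds, arXiv:2612.26942.
\bibitem{Zil} W. Ziller, Geometry of the Katok examples, Ergodic Theory Dynam. Systems 3 (1983).
\end{thebibliography}
\end{document}
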